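\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Global stability for a three-species Lotka--Volterra system with a D-stable interaction matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the three-species case of the Hofbauer--Sigmund conjecture: if the interaction matrix $A$ of the system $\dot x_i=x_i(r_i-(Ax)_i)$, $i=1,2,3$, is D-stable, then a positive equilibrium attracts every positive solution. No sign pattern is imposed on $A$, and its principal minors are allowed to vanish. Volterra's Lyapunov function is unavailable on an open set of such matrices. We first show that, for competitive systems, the unorderedness of the carrying simplex forces a pattern of signs on the averages along any cycle, and that this pattern is at odds with D-stability. For general interactions, where there need be no carrying simplex, we use in its place families of unordered curves obtained by eliminating one species from two of the equations. Their radial representations integrate to convex functions, and for irreducible $A$ a suitable combination of these with Volterra's function is a global Lyapunov function. When the principal minors are positive, we further show that global attractivity survives under time-periodic growth rates that are merely integrable, provided their fluctuation has a small primitive.
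\end{abstract}

\section*{Introduction}

A recurring question in population dynamics is how much of the long-term behaviour of a community can be read from its linearization. For the Lotka--Volterra system
\[
\dot x_i=x_i\Bigl(r_i-\sum_{j=1}^d a_{ij}x_j\Bigr),\qquad i=1,\dots,d,
\]
the Jacobian at a positive equilibrium $x^*$ is $-\diag(x^*)A$. Any positive vector is the equilibrium for a suitable $r$. The matrices $A$ for which coexistence is linearly stable wherever it occurs are therefore the \emph{D-stable} ones: those for which the spectrum of $DA$ lies in the open right half-plane for every positive diagonal $D$.

The classical route to global stability is Volterra's function $\sum_i p_i(x_i-x_i^*\ln x_i)$. It decreases along solutions when $\diag(p)A$ has a positive definite symmetric part (Goh \cite{Goh77}; see Redheffer \cite{Red} on the choice of the weights). This condition implies D-stability. Hofbauer and Sigmund conjectured that D-stability alone makes a positive equilibrium globally stable, see \cite[Chapter~15]{HS}. For two species Volterra's function suffices to prove this \cite{Goh76}. For three species it does not: the $3\times3$ matrices in the two classes were determined by Cain \cite{Cain} and Cross \cite{Cross}, and the classes differ by a set with nonempty interior.

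Three species are also enough for complicated dynamics. Hopf bifurcations occur even under pure competition (M.~L. Zeeman \cite{Z93}), two limit cycles were found by Hofbauer and So \cite{HSo}, and examples with nine have recently appeared \cite{WSD,LTY}. In the other direction, van den Driessche and Zeeman \cite{vdDZ} excluded cycles in certain competitive classes by a Stokes argument, E.~C. and M.~L. Zeeman \cite{ZZ} introduced a split Lyapunov function, and Lu and Lu \cite{LL} applied compound matrices. Each of these criteria carries hypotheses other than D-stability. To our knowledge the conjecture has remained open for $d=3$.

Much of the work on competition rests on the carrying simplex of Hirsch \cite{Hirsch}, an invariant hypersurface that attracts all nonzero orbits. Baigent and Mierczy\'nski \cite{BM} have recently constructed it for time-periodic systems of Carath\'eodory type. Their treatment needs no derivatives of the vector field. It works with the integrated per-capita growth rates, with unordered sets, and with the description of such a set by its radial representation.

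In this paper we prove the conjecture for three species and arbitrary interactions (Theorem~\ref{thm:main}). In the competitive case, unorderedness of the carrying simplex determines the relative signs of certain averages along a cycle, and we show that D-stability forbids them (Section~\ref{sec:balanced}). In general there is no invariant unordered surface to work with. We consider instead the level curves of a monomial in two of the densities, which are unordered but not invariant, and we integrate their radial representation. This supplies the terms that Volterra's function lacks (Section~\ref{sec:lyapunov}). Section~\ref{sec:global} completes the proof and Section~\ref{sec:periodic} treats seasonal growth rates. We also borrow the duality between diagonal weights and semidefinite matrices from Barker, Berman and Plemmons \cite{BBP}, and the determinant test for D-stability from Johnson \cite{Johnson}. Our use of the monotonicity of the nonlinearities is similar in spirit to that of Zames and Falb \cite{ZF} in control theory. We make no claim about more than three species.

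\section{Notation and definitions}

We write $\norm{\cdot}$ for the Euclidean norm and $C_{++}$ for the set of vectors in $\RR^3$ with positive coordinates. The triple $(j,k,l)$ is always a permutation of $(1,2,3)$, and $\ii$ is the imaginary unit. For a real $3\times3$ matrix $A=(a_{jk})$ we put
\[
M_l:=a_{jj}a_{kk}-a_{jk}a_{kj}.
\]
The matrix $A$ is \emph{reducible} if it leaves invariant a subspace spanned by one or two coordinate vectors. For a quadratic form $q(\xi)=\xi^{\top}B\xi$ and a symmetric matrix $S$ we put $q[S]:=\tr(BS)$. Thus $q[\xi\xi^{\top}]=q(\xi)$.

\begin{definition}[Unordered set]
A subset of $\RR^d$ is \emph{unordered} if it contains no two distinct points $x,x'$ with $x_i\le x'_i$ for all $i$.
\end{definition}

\begin{definition}[P-matrix]
A real square matrix is a \emph{P-matrix} if all its principal minors are positive.
\end{definition}

Two known results will be needed.

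\begin{proposition}\label{prop:FP}
If $B$ is a P-matrix and $v$ is a nonzero real vector, then $v_i(Bv)_i>0$ for some $i$.
\end{proposition}
See Fiedler and Pt\'ak \cite{FP}.

\begin{proposition}[Carrying simplex]\label{prop:CS}
Let all entries of $A$ and $r$ be positive. Let $\Sigma$ be the set of nonnegative vectors whose solution of the Lotka--Volterra system is defined, bounded and bounded away from $0$ on the whole time axis. Then $\Sigma$ is unordered, and radial projection maps it homeomorphically onto the probability simplex.
\end{proposition}
See \cite{Hirsch}, or \cite[Section~6]{BM} for the time-periodic version.

\section{Lotka--Volterra systems of ODEs}

We consider the system
\begin{equation}\label{eq:LV}
\dot x_i=x_i\bigl(r_i-(Ax)_i\bigr),\qquad i=1,2,3,\quad x\in C_{++},
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[H1] There is $x^*\in C_{++}$ with $Ax^*=r$.
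\item[H2] $A$ is D-stable: for each diagonal $D$ with positive diagonal entries, all eigenvalues of $DA$ have positive real part.
\end{itemize}
Under H1 and H2, $x^*$ is the only equilibrium in $C_{++}$ and it is locally exponentially stable. At several points we first work with a stronger form of H2.
\begin{itemize}
\item[H2$'$] $A$ is a D-stable P-matrix.
\end{itemize}
By the Routh--Hurwitz criterion, H2 holds if and only if
\begin{equation}\label{eq:RH}
\sum_i a_{ii}d_i>0,\qquad
\Bigl(\sum_i a_{ii}d_i\Bigr)\Bigl(\sum_i \frac{M_i}{d_i}\Bigr)>\det A>0
\qquad\text{for all }d\in C_{++}.
\end{equation}

\begin{lemma}\label{lm:approx}
Assume \textup{H2}. Then $a_{ii}\ge0$ and $M_i\ge0$ for all $i$, and $A+\varepsilon I$ satisfies \textup{H2$'$} for every $\varepsilon>0$.
\end{lemma}
\begin{proof}
Both sums in \eqref{eq:RH} are positive for every $d$, so their coefficients are nonnegative. Mark the quantities belonging to $A+\varepsilon I$ by a superscript. Then $a^\varepsilon_{ll}=a_{ll}+\varepsilon$ and $M_l^\varepsilon=M_l+\varepsilon(a_{jj}+a_{kk})+\varepsilon^2$ are positive, and the determinant grows by $\varepsilon\sum_i M_i+\varepsilon^2\tr A+\varepsilon^3$. The product in \eqref{eq:RH} grows by
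\[
\sum_{i,m}(a^\varepsilon_{ii}M^\varepsilon_m-a_{ii}M_m)\frac{d_i}{d_m}
\ge\varepsilon\sum_i M_i^\varepsilon
=\varepsilon\sum_i M_i+2\varepsilon^2\tr A+3\varepsilon^3 ,
\]
where we kept only the terms with $i=m$. So \eqref{eq:RH} persists.
\end{proof}

In the variables $y_i:=\ln(x_i/x_i^*)$, system \eqref{eq:LV} becomes
\begin{equation}\label{eq:log}
\dot y=-\eta,\qquad \eta:=A\xi,\qquad \xi_i:=\phi_i(y_i),
\end{equation}
with $\phi_i(s)=x_i^*(e^s-1)$, so that $\xi=x-x^*$. It will be useful to allow other nonlinearities in \eqref{eq:log}.

\begin{definition}[Admissible nonlinearity]
The triple $\phi=(\phi_1,\phi_2,\phi_3)$ is \emph{admissible} if each $\phi_i\colon\RR\to\RR$ is $C^1$ with $\phi_i'>0$ and $\phi_i(0)=0$.
\end{definition}

For admissible $\phi$ the function $\Phi_i(s):=\int_0^s\phi_i$ is convex, positive for $s\neq0$, and tends to infinity with $|s|$. Along solutions of \eqref{eq:log},
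\begin{equation}\label{eq:Phi}
\frac{\dd}{\dd t}\Phi_i(y_i)=-\xi_i\eta_i .
\end{equation}

\section{Properties of balanced matrices}\label{sec:balanced}

\begin{definition}[Balanced matrix]
A symmetric positive semidefinite matrix $S=(s_{jk})$ is \emph{balanced} if $N=(n_{jk}):=AS$ has zero diagonal.
\end{definition}

Regarding $\eta=A\xi$ as a linear function of $\xi$, we have $n_{jk}=(\eta_j\xi_k)[S]$ and $n_{ii}=(\xi_i\eta_i)[S]$. By \eqref{eq:Phi}, the average of $\xi\xi^\top$ over a periodic solution is balanced.

\subsection{Pairs of entries with opposite signs}

\begin{lemma}\label{lm:two}
Let $B$ be a $2\times2$ P-matrix and $S$ a positive semidefinite $2\times2$ matrix. If $BS$ has zero diagonal, then $S=0$. Consequently, under \textup{H2$'$}, every nonzero balanced matrix has positive diagonal entries.
\end{lemma}
\begin{proof}
We have $b_{11}s_{11}=-b_{12}s_{12}$ and $b_{22}s_{22}=-b_{21}s_{12}$. Hence
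\[
b_{12}b_{21}s_{12}^2=b_{11}b_{22}s_{11}s_{22}\ge b_{11}b_{22}s_{12}^2 .
\]
As $\det B>0$, this gives $s_{12}=0$, and then $S=0$. If a balanced $3\times3$ matrix has $s_{ll}=0$, its $l$-th row and column vanish, and the first statement applies to the remaining block.
\end{proof}

\begin{lemma}\label{lm:skew}
Assume \textup{H2$'$}. Let $S$ be balanced, with $n_{kj}\ne0$ and $n_{jk}n_{kj}\le0$. Then $a_{ll}M_l>a_{jj}M_j$.
\end{lemma}
\begin{proof}
Symmetric matrices form a space of dimension six. Prescribing the diagonal of $AS$ and the two entries $n_{jk},n_{kj}$ imposes five conditions, so they keep their values along some line through $S$. The positive semidefinite cone contains no line. We may therefore replace $S$ by a singular balanced matrix with the same $n_{jk}$ and $n_{kj}$.

Now $S$ has rank at most two, so $S=\re(v\bar v^{\top})$ for some $v\in\mathbb{C}^3$. By Lemma~\ref{lm:two} no $v_i$ vanishes. Since $\re((Av)_i\bar v_i)=n_{ii}=0$, there are real numbers $\delta_i$ with $(Av)_i=\ii\delta_iv_i$. Then
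\[
n_{jk}=\delta_j\re(\ii v_j\bar v_k),\qquad n_{kj}=-\delta_k\re(\ii v_j\bar v_k),
\]
and the hypotheses give $\delta_j\delta_k\ge0$. The real and imaginary parts of $\det(A-\ii\diag(\delta))=0$ read
\begin{align}
a_{jj}\delta_k\delta_l+a_{kk}\delta_j\delta_l+a_{ll}\delta_j\delta_k&=\det A,\label{eq:re}\\
M_j\delta_j+M_k\delta_k+M_l\delta_l&=\delta_j\delta_k\delta_l.\label{eq:im}
\end{align}
If one of the $\delta_i$ were zero, the other two would have a positive product by \eqref{eq:re}, which is incompatible with \eqref{eq:im}. So none is zero. After replacing $v$ by $\bar v$ if necessary, $\delta_j,\delta_k>0$.

If $\delta_l>0$, then $\diag(\delta)^{-1}A$ has the eigenvalue $\ii$, contrary to H2. Hence $\delta_l<0$. Now \eqref{eq:re} gives $a_{ll}\delta_j>a_{jj}|\delta_l|$, and \eqref{eq:im} gives $M_l|\delta_l|>M_j\delta_j$. Multiplying these two inequalities finishes the proof.
\end{proof}

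\subsection{Cycles on the carrying simplex}

The following special case shows how order enters the problem. It is the model for Section~\ref{sec:lyapunov}.

\begin{proposition}\label{prop:competitive}
Assume \textup{H1}, and let all entries of $A$ be positive. If $S$ is the average of $\xi\xi^\top$ over a nonconstant periodic solution of \eqref{eq:LV}, then $n_{jk}n_{kj}<0$ for all $j\ne k$. In particular, under \textup{H2$'$} there is no such solution.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:CS} the orbit lies in $\Sigma$ and is unordered. Two of its points that agree in the coordinates $j$ and $k$ must then coincide. Its projection to the $(x_j,x_k)$-plane is thus a rectifiable Jordan curve, bounding a region $\Omega$. If $\tau$ is the minimal period, Green's theorem gives
\[
\tau n_{jk}=-\oint x_k\frac{\dd x_j}{x_j}=\pm\iint_\Omega\frac{\dd x_j\,\dd x_k}{x_j},\qquad
\tau n_{kj}=-\oint x_j\frac{\dd x_k}{x_k}=\mp\iint_\Omega\frac{\dd x_j\,\dd x_k}{x_k}.
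\]
Under H2$'$ this contradicts Lemma~\ref{lm:skew}, applied with an index $j$ for which $a_{jj}M_j$ is largest.
\end{proof}

\subsection{A sign pattern common to all balanced matrices}

Without competition we cannot expect as much information as in Proposition~\ref{prop:competitive}. The next result identifies the single sign pattern that has to be ruled out.

\begin{proposition}\label{prop:pattern}
Assume \textup{H2$'$}, and let $S\ne0$ be balanced. Then for some permutation $(j,k,l)$ the four numbers
\[
s_{jk},\qquad n_{jk},\qquad n_{kj},\qquad -a_{jl}a_{kl}
\]
are nonzero and have the same sign.
\end{proposition}
\begin{proof}
Choose $j$ for which $a_{jj}M_j$ is largest. The $j$-th column of $S$ is nonzero by Lemma~\ref{lm:two}. Proposition~\ref{prop:FP}, applied to this column, yields $k$ with $s_{kj}n_{kj}>0$, and $k\neq j$ because $n_{jj}=0$. By Lemma~\ref{lm:skew} and the choice of $j$ we have $n_{jk}n_{kj}>0$. So the first three numbers have a common sign.

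Let $J$ be diagonal with entries $J_i=\pm1$. Passing from $(A,S)$ to $(JAJ,JSJ)$ preserves the hypotheses and multiplies all four numbers by $J_jJ_k$. We may thus assume that the first three are positive. Suppose that $a_{jl}a_{kl}\ge0$. By the choice of $J_l$ we may also assume that $a:=a_{jl}\ge0$ and $b:=a_{kl}\ge0$.

Let $B$ and $S'$ be the blocks of $A$ and $S$ with indices $j,k$. If $a=b=0$, then $BS'$ has zero diagonal, and Lemma~\ref{lm:two} contradicts $s_{jk}>0$. Otherwise put $(h_j,h_k):=(b,-a)B$. The $l$-th entry of $b\cdot(\text{row }j)-a\cdot(\text{row }k)$ of $A$ is zero, so
\[
(h_j,h_k)S'=(-a\,n_{kj},\ b\,n_{jk}).
\]
Multiplying by the adjugate of $S'$ we obtain
\[
h_j\det S'=-a\,n_{kj}s_{kk}-b\,n_{jk}s_{jk}<0,\qquad
h_k\det S'=a\,n_{kj}s_{jk}+b\,n_{jk}s_{jj}>0 .
\]
Hence $h_j<0<h_k$, so that $bh_j\le0$ and $-ah_k\le0$. This contradicts Proposition~\ref{prop:FP} for the P-matrix $B^\top$ and the vector $(b,-a)$.
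\end{proof}

\section{Construction of a Lyapunov function via unordered curves}\label{sec:lyapunov}

Throughout this section H2 is assumed and $\phi$ is admissible.

\subsection{Unordered curves and their radial representation}

For each $l$ fix an ordering $(j,k)$ of the other two indices. Let $L$ be the set of those $l$ for which $a_{jl}a_{kl}\ne0$. For $l\in L$ put
\[
z_l:=a_{kl}y_j-a_{jl}y_k,\qquad \zeta_l:=a_{kl}\eta_j-a_{jl}\eta_k,
\qquad\text{so that}\qquad \dot z_l=-\zeta_l .
\]
The variable $\xi_l$ cancels from $\zeta_l$. Introduce the signs $\sigma_j:=\sgn a_{kl}$ and $\sigma_k:=-\sgn a_{jl}$, and the coordinates $u:=\sigma_j\xi_j$ and $w:=\sigma_k\xi_k$. (Their dependence on $l$ is suppressed.) Then $\zeta_l=\alpha u+\beta w$, where
\begin{equation}\label{eq:ab}
\alpha=|a_{kl}|a_{jj}+\sigma_j\sigma_k|a_{jl}|a_{kj},\qquad
\beta=|a_{jl}|a_{kk}+\sigma_j\sigma_k|a_{kl}|a_{jk}.
\end{equation}
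As $A$ is nonsingular, $(\alpha,\beta)\ne(0,0)$. If both were negative, \eqref{eq:ab} would give $a_{jk}a_{kj}>a_{jj}a_{kk}$, contrary to Lemma~\ref{lm:approx}. So exactly one of the following cases occurs, and in each we define a quadratic form $q_l$ in $\xi$ and a number $c_l\ge0$:
\[
\begin{array}{llll}
\text{(I)}&\alpha\ge0,\ \beta\ge0:&q_l:=uw,&c_l:=1;\\[2pt]
\text{(II)}&\beta<0\le\alpha:&q_l:=w\zeta_l,&c_l:=\alpha;\\[2pt]
\text{(III)}&\alpha<0\le\beta:&q_l:=u\zeta_l,&c_l:=\beta.
\end{array}
\]
These objects depend on $A$ but not on $\phi$.

\begin{lemma}\label{lm:radial}
Let $l\in L$. Each level curve $\{z_l=z\}$, $z\in\RR$, is an unordered subset of the $(u,w)$-plane. It meets the line spanned by $(|\beta|,|\alpha|)$ in exactly one point, $R_l(z)\,(|\beta|,|\alpha|)$. The function $R_l$ is continuous and strictly increasing, with $R_l(0)=0$.
\end{lemma}
\begin{proof}
We have $z_l=g(u)+h(w)$, where
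\[
g(u)=|a_{kl}|\,\sigma_j\phi_j^{-1}(\sigma_ju),\qquad h(w)=|a_{jl}|\,\sigma_k\phi_k^{-1}(\sigma_kw).
\]
Both $g$ and $h$ are increasing homeomorphisms of open intervals onto $\RR$, and both vanish at $0$. Hence the level curves are unordered. Moreover $R\mapsto g(|\beta|R)+h(|\alpha|R)$ is an increasing homeomorphism of an open interval onto $\RR$, and $R_l$ is its inverse.
\end{proof}

As for the carrying simplex in \cite{BM}, we call $R_l$ the \emph{radial representation} of these curves.

\begin{lemma}\label{lm:key}
For $l\in L$ and all $y\in\RR^3$,
\begin{equation}\label{eq:key}
q_l(\xi)\le c_lR_l(z_l)\,\zeta_l .
\end{equation}
If equality holds, then $(u,w)=R_l(z_l)(|\beta|,|\alpha|)$ and $\zeta_l=0$.
\end{lemma}
\begin{proof}
Write $R=R_l(z_l)$. The points $(u,w)$ and $R\,(|\beta|,|\alpha|)$ lie on one unordered curve. Therefore
\begin{equation}\label{eq:unordered}
(u-|\beta|R)(w-|\alpha|R)\le0,
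\end{equation}
and if either factor vanishes then so does the other. In case (I),
\[
R\zeta_l-uw=\alpha\beta R^2-(u-\beta R)(w-\alpha R)\ge0 .
\]
Equality forces $(u,w)=R\,(\beta,\alpha)$ and $\zeta_l=2\alpha\beta R=0$. In case (II) we have $\zeta_l=\alpha(u-|\beta|R)-|\beta|(w-\alpha R)$, and so
\[
\alpha R\zeta_l-w\zeta_l=|\beta|(w-\alpha R)^2-\alpha(u-|\beta|R)(w-\alpha R)\ge0 .
\]
Equality forces $w=\alpha R$, hence $u=|\beta|R$ and $\zeta_l=0$. Case (III) is symmetric to (II).
\end{proof}

Put $\Psi_l(z):=c_l\int_0^zR_l$. This is a convex $C^1$ function. If $c_l>0$, it is positive for $z\ne0$ and tends to infinity with $|z|$. By \eqref{eq:key}, along solutions of \eqref{eq:log},
\begin{equation}\label{eq:Psi}
\frac{\dd}{\dd t}\Psi_l(z_l)=-c_lR_l(z_l)\zeta_l\le-q_l(\xi).
\end{equation}

\subsection{Choice of the weights}

\begin{proposition}\label{prop:weights}
There are real numbers $p_1,p_2,p_3$ and $\kappa_l\ge0$, $l\in L$, not all zero and with $\kappa_l=0$ whenever $c_l=0$, such that
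\[
Q(\xi):=\sum_{i=1}^3p_i\,\xi_i\eta_i+\sum_{l\in L}\kappa_l\,q_l(\xi)
\]
is positive semidefinite. Under \textup{H2$'$} they can be chosen so that $Q$ is positive definite.
\end{proposition}
\begin{proof}
At first we ignore the requirement concerning $c_l=0$. Assume H2$'$. For a balanced $S$ and $l\in L$,
\[
(uw)[S]=\sigma_j\sigma_k\,s_{jk},\quad
(u\zeta_l)[S]=\sigma_j\sigma_k|a_{jl}|\,n_{kj},\quad
(w\zeta_l)[S]=\sigma_j\sigma_k|a_{kl}|\,n_{jk},
\]
and $\sigma_j\sigma_k=\sgn(-a_{jl}a_{kl})$. If $S\ne0$, Proposition~\ref{prop:pattern} provides $l\in L$ for which all three numbers are positive. For this $l$ we have $q_l[S]>0$, whichever case occurs.

It follows that the linear map
\[
S\mapsto\bigl(n_{11},n_{22},n_{33},(q_l[S])_{l\in L}\bigr)
\]
sends the positive semidefinite matrices of trace one to a compact convex set disjoint from the closed cone $\{0\}^3\times(-\infty,0]^L$. So there is a linear functional $(p,\kappa)$ that is positive on the former set and nonpositive on the latter. Then $\kappa_l\ge0$, and taking $S=\xi\xi^\top$ with $\norm{\xi}=1$ shows that $Q$ is positive definite.

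Now assume only H2. By Lemma~\ref{lm:approx} we obtain weights for $A+\varepsilon I$, which we normalize to have unit length. This matrix has the same set $L$ and the same signs $\sigma_j,\sigma_k$ as $A$, while $\alpha$ and $\beta$ are increased by $\varepsilon|a_{kl}|$ and $\varepsilon|a_{jl}|$. For small $\varepsilon$ each $l\in L$ therefore falls under the same case as for $A$, and the forms converge to those of $A$ as $\varepsilon\to0$. Any limit point of the weights gives a positive semidefinite $Q$.

Finally, if $c_l=0$ then $q_l$ is $\beta w^2$ with $\beta<0$, or $\alpha u^2$ with $\alpha<0$. Deleting such terms can only increase $Q$. The remaining weights are not all zero, for otherwise the original $Q$ would be a nonzero negative semidefinite form.
\end{proof}

\subsection{The Lyapunov function}

Fix weights as in Proposition~\ref{prop:weights}, with $Q$ positive definite if H2$'$ holds. They do not depend on $\phi$. Define
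\begin{equation}\label{eq:V}
V(y):=\sum_{i=1}^3p_i\Phi_i(y_i)+\sum_{l\in L}\kappa_l\Psi_l(z_l).
\end{equation}

\begin{theorem}\label{thm:V}
For every admissible $\phi$ the following holds.
\begin{enumerate}
\item[\textup{(i)}] Along solutions of \eqref{eq:log}, $\dot V\le-Q(\xi)\le0$.
\item[\textup{(ii)}] All $p_i$ are nonnegative, so $V$ is convex.
\item[\textup{(iii)}] If $A$ is irreducible or satisfies \textup{H2$'$}, then $V(y)>0$ for $y\ne0$, and $V(y)\to\infty$ as $\norm{y}\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{eq:Phi} and \eqref{eq:Psi}.

For the other parts we test with the linear nonlinearities $\phi_i(s)=d_is$, $d\in C_{++}$. Put $D=\diag(d)$ and write $V_D$ for the corresponding function \eqref{eq:V}. The system is then $\dot y=-ADy$, and all its solutions tend to $0$ by H2. Since $V_D$ does not increase along them, $V_D\ge0$.

Fix $i$. For $l\in L\setminus\{i\}$ the form $z_l$ involves only $y_i$ and the variable whose index differs from $i$ and $l$, both with nonzero coefficients. So we can choose $y$ with $y_i=1$ at which all these forms vanish. Then $V_D(y)$ equals $p_id_i/2$ plus terms that do not depend on $d_i$. Letting $d_i\to\infty$ gives $p_i\ge0$, which proves (ii).

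Let $E$ be the common kernel of the linear forms $y_i$ with $p_i>0$ and $z_l$ with $\kappa_l>0$. Part (iii) amounts to $E=\{0\}$. We know that $E\neq\RR^3$, and that $E$ is the zero set of $V_D$ for every $D$. Under H2$'$ the nonnegative function $V_D$ decreases strictly along nonzero solutions, so $E=\{0\}$. In any case $E$ is forward invariant under $\dot y=-ADy$, so $ADE\subset E$. Taking $D=I$ gives $AE=E$, and hence $DE\subset E$ for all positive diagonal $D$. Thus $E$ is spanned by coordinate vectors and is invariant under $A$. If $A$ is irreducible, $E=\{0\}$.
\end{proof}

\section{Global stability of the positive equilibrium}\label{sec:global}

We return to the nonlinearity $\phi_i(s)=x_i^*(e^s-1)$.

\begin{theorem}[Hofbauer--Sigmund conjecture for three species]\label{thm:main}
Assume \textup{H1} and \textup{H2}. Then $x^*$ is asymptotically stable, and every solution of \eqref{eq:LV} starting in $C_{++}$ is defined for all $t\ge0$ and converges to $x^*$.
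\end{theorem}
\begin{proof}
Local exponential stability has already been noted.

\emph{Irreducible matrices.} By Theorem~\ref{thm:V} every solution of \eqref{eq:log} is bounded in forward time. Its $\omega$-limit set consists of entire solutions on which $V$ is constant. Let $y(\cdot)$ be one of these. We must show that $y\equiv0$. In the identity
\[
0=\dot V=-Q(\xi)-\sum_{l\in L}\kappa_l\bigl(c_lR_l(z_l)\zeta_l-q_l(\xi)\bigr)
\]
every term on the right is nonpositive, so every term vanishes.

Suppose first that $\kappa_l>0$ for some $l$. By Lemma~\ref{lm:key} we have $\zeta_l\equiv0$, so $z_l$ is constant. By the same lemma $(u,w)$ is determined by $z_l$, so $y_j$ and $y_k$ are constant. Then $\eta_j\equiv0$, and since $a_{jl}\ne0$ the variable $\xi_l$ is constant too. The solution is an equilibrium, that is, $y\equiv0$.

Suppose now that all $\kappa_l$ vanish. Then all $p_i$ are positive by Theorem~\ref{thm:V}(iii). As a function of $x\in C_{++}$, $V$ is strictly convex, has compact sublevel sets, and has its minimum $0$ at $x^*$. Moreover $\dot V=-Q(x-x^*)$ along all solutions, and $Q\ne0$ because its trace is $\sum_i p_ia_{ii}>0$. Our solution lies in
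\[
\Gamma:=\{x\in H:V=c\},\qquad H:=(x^*+\ker Q)\cap C_{++},
\]
for some $c\ge0$. Assume that $c>0$. If $\dim\ker Q\le1$, then $\Gamma$ is finite and the solution is an equilibrium other than $x^*$, which is impossible.

If $\dim\ker Q=2$, then $\Gamma$ is a closed convex curve around $x^*$ that carries no equilibrium. The solution is therefore periodic and fills $\Gamma$. The component of the vector field \eqref{eq:LV} normal to $H$ is a polynomial of degree at most two, and it vanishes on $\Gamma$ and at $x^*$. It has three zeros on each line through $x^*$ in the plane of $H$, so it vanishes on all of $H$. Hence $H$ is invariant and $V$ is constant along every solution in $H$. This contradicts the local asymptotic stability of $x^*$. So $c=0$ and $y\equiv0$.

\emph{Reducible matrices.} After relabelling, $A$ is block triangular. Its diagonal blocks are a D-stable $2\times2$ matrix $B$, with indices $1,2$, and a number $a_{33}>0$.

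The matrix $B$ has nonnegative diagonal entries and positive trace and determinant. So there are $p_1,p_2>0$ for which $\diag(p_1,p_2)B$ has a nonzero positive semidefinite symmetric part. Indeed, take $(p_1,p_2)=(|b_{21}|,|b_{12}|)$ if $b_{12}b_{21}\ne0$, and take $p_1/p_2$ sufficiently small or sufficiently large otherwise. The argument given above for $\dim\ker Q\le1$, applied to $W:=p_1\Phi_1+p_2\Phi_2$, shows that all solutions of the planar system with matrix $B$ tend to $0$.

If $a_{13}=a_{23}=0$, then $(y_1,y_2)\to0$ and $\dot y_3=-a_{33}\phi_3(y_3)+o(1)$, whence $y_3\to0$. If $a_{31}=a_{32}=0$, then $\xi_3\to0$ exponentially. As $|\phi_i|\le K(1+\Phi_i)$ for a constant $K$, we have $\dot W\le K'|\xi_3|(1+W)$, and the solution is bounded by Gronwall's lemma. Its $\omega$-limit set lies in the invariant plane $y_3=0$, so it contains $0$. Local asymptotic stability now gives $y\to0$.
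\end{proof}

For P-matrices the result takes an explicit form.

\begin{corollary}
Let $A$ be a $3\times3$ P-matrix. If
\[
\sqrt{\det A}<\sqrt{a_{11}M_1}+\sqrt{a_{22}M_2}+\sqrt{a_{33}M_3},
\]
then for every $x^*\in C_{++}$ the equilibrium $x^*$ of \eqref{eq:LV} with $r=Ax^*$ is globally asymptotically stable in $C_{++}$. If the opposite strict inequality holds, then for some $x^*$ it is unstable.
\end{corollary}
\begin{proof}
By the Cauchy--Schwarz inequality, the minimum over $d$ of the product in \eqref{eq:RH} is $(\sum_i\sqrt{a_{ii}M_i})^2$; this is Cain's criterion \cite{Cain}. The first inequality thus gives H2, and Theorem~\ref{thm:main} applies. Under the opposite one, take for $x^*$ a minimizing $d$. By the Routh--Hurwitz criterion, $\diag(x^*)A$ then has an eigenvalue with negative real part.
\end{proof}

The terms $\Psi_l$ cannot be dispensed with. For instance, let
\[
A=\begin{pmatrix}1&1&1\\1&1&3/2\\1&1/4&1\end{pmatrix},
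\qquad M_1=\tfrac58,\quad M_2=M_3=0,\quad\det A=\tfrac38 .
\]
By \eqref{eq:RH}, $A$ is D-stable. If $\sum_i p_i\xi_i\eta_i$ were positive semidefinite, its $2\times2$ blocks would force $p_1=p_2=p_3\ge0$. At $\xi=(-2,1,1)$ the form would then equal $-p_1/4$, so $p=0$. By compactness, no nonzero Volterra weights exist for nearby matrices either, and these include an open set of D-stable ones. On the other hand, $l=3$ falls under case (II), with $z_3=\frac32y_1-y_2$ and $q_3=-\frac12\xi_2(\xi_1+\xi_2)$, and
\[
\xi_1\eta_1+\tfrac76\,\xi_2\eta_2+\xi_3\eta_3+\tfrac13\,q_3=(\xi_1+\xi_2+\xi_3)^2 .
\]

\section{Time-periodic growth rates}\label{sec:periodic}

We finally consider the Carath\'eodory system
\begin{equation}\label{eq:seasonal}
\dot x_i=x_i\bigl(r_i(t)-(Ax)_i\bigr),\qquad i=1,2,3,
\end{equation}
where $r$ is locally integrable and $T$-periodic, with mean value $Ax^*$ for some $x^*\in C_{++}$. Put $\rho(t):=\int_0^t(r(\theta)-Ax^*)\,\dd\theta$. This function is continuous and $T$-periodic.

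\begin{theorem}\label{thm:seasonal}
Assume \textup{H2$'$}. There is $\varepsilon_0>0$, depending only on $A$ and $x^*$, such that if $\sup_t\norm{\rho(t)}\le\varepsilon_0$, then \eqref{eq:seasonal} has a $T$-periodic solution in $C_{++}$ that attracts all solutions in $C_{++}$.
\end{theorem}
\begin{proof}
Take $V$ as in \eqref{eq:V}, with $Q$ positive definite. We first arrange that $\norm{\nabla V}\le K\norm{\xi}$. Let $\kappa_l>0$. If $\alpha\beta\ne0$, then by \eqref{eq:unordered} the number $R_l(z_l)$ lies between $u/|\beta|$ and $w/|\alpha|$, which gives the bound for this term.

If $\alpha\beta=0$ we are in case (I), say with $\beta=0<\alpha$. Redefine $R_l$ using the line spanned by $(\theta,\alpha)$, with $\theta>0$ small. The bound then holds as before. Also $(u-\theta R_l)(w-\alpha R_l)\le0$, so
\[
R_l\zeta_l\ge uw+\theta(\alpha R_l^2-R_lw)\ge uw-\frac{\theta}{4\alpha}w^2 .
\]
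This changes $Q$ by $O(\theta)$ and leaves it positive definite. Parts (ii) and (iii) of Theorem~\ref{thm:V} are unaffected.

Put $y_i:=\ln(x_i/x_i^*)-\rho_i(t)$ and $\xi_i:=x_i^*(e^{y_i}-1)$. Then \eqref{eq:seasonal} becomes
\[
\dot y=-A(\xi+f),\qquad f_i:=(x_i^*+\xi_i)(e^{\rho_i(t)}-1).
\]
For $\varepsilon_0\le1$ there are positive constants $c,K'$, depending only on $A$ and $x^*$, with
\begin{equation}\label{eq:ISS}
\dot V\le-c\norm{\xi}^2+K'\varepsilon_0\norm{\xi}(1+\norm{\xi}).
\end{equation}

The Jacobian of the equation for $y$ is $-A\diag(x_i^*e^{y_i+\rho_i})$. By H2 there is an inner product in which this matrix is uniformly negative definite for small $y$ and $\rho$. Hence, for small $\gamma>0$ and $\varepsilon_0$, any two solutions that stay in the compact convex set $U:=\{V\le\gamma\}$ approach each other at a uniform exponential rate in the associated norm.

On $\{V\ge\gamma\}$ the quantity $\norm{\xi}$ is bounded away from zero. After decreasing $\varepsilon_0$, \eqref{eq:ISS} therefore gives $\dot V\le-c\norm{\xi}^2/2$ there. So every solution enters $U$ and remains in it. The Poincar\'e map is a contraction of $U$, and its fixed point gives the required solution.
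\end{proof}

The hypothesis of Theorem~\ref{thm:seasonal} holds for any fixed integrable seasonal profile, however large or discontinuous, once the period is short enough. When the entries of $A$ are positive and $r$ is bounded, \eqref{eq:seasonal} is a system of the type studied in \cite{BM}. The theorem then says that the whole interior of its time-periodic carrying simplex is attracted to a single periodic solution.

\end{document}
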